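# Sharp tail probabilities for the largest eigenvalue under sampling with or without replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Tracy–Widom law is often used to turn the largest eigenvalue of a sample covariance matrix into a very small $p$-value. Universality theorems bound the absolute error of this approximation, so they say nothing about $p$-values below a negative power of the sample size $n$. We bound the relative error. Consider standardized data sampled without replacement from bounded finite populations, or data with independent sub-Gaussian entries. Up to a fixed distance beyond the spectral edge $E_+$, the probability that the largest eigenvalue exceeds $\lambda$ equals the Wishart probability times $1+O(n^{-1/3}+(\lambda-E_+)_+^{1/2})$. This gives exact asymptotics in the whole moderate deviation range of the upper tail, and asymptotics up to constant factors at the start of the large deviation range. Critical values are universal to within $O(1/n)$ at all levels down to $e^{-cn}$. The Tracy–Widom tail itself is accurate up to $o(n^{4/15})$ standard units, and in general no further. The results apply to Spearman's matrix and to permutation $p$-values in parallel analysis. The proof uses no local law.

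## 1. Introduction

Let $\mathbf u_i=(u_{i1},\dots,u_{iN_i})$, $1\le i\le p$, be finite populations of real numbers. Independently for each $i$, draw a simple random sample $\mathbf w_i=(w_{i1},\dots,w_{in})$ without replacement from $\mathbf u_i$. Let $W$ have rows $\mathbf w_i$ and put $m=n-1$. The sample covariance matrix is
$$
S_n=\frac1m\,W\Big(I-\frac1n\mathbf 1\mathbf 1^\top\Big)W^\top. \tag{1.1}
$$
We study the tail $\mathbb P(\lambda_1(S_n)>\lambda)$ of its largest eigenvalue when $p$ and $n$ are proportional. We want an approximation with small *relative* error, even when the probability is nearly exponentially small.

For real Gaussian data, the Tracy–Widom (TW) limit of $\lambda_1$ is due to Johnstone (2001). It was extended to general entries by Pillai and Yin (2014), to general populations by Lee and Schnelli (2016), and to correlation matrices by Pillai and Yin (2012), among others. Hu, Wang, Zhang and Zhou (2023), whose paper is our starting point, proved it for sampling without replacement and proposed it as a substitute for permutation. Chen and Lyu (2026) recently obtained it from concentration of quadratic forms alone. These theorems control absolute errors. Even the rate $n^{-1/3+\varepsilon}$ of Schnelli and Xu (2023) gives relative accuracy only up to $O((\log n)^{2/3})$ standard units from the edge. This is also the range of the tail estimates of Erdős and Xu (2023) for Wigner matrices.

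Further out, less precise information is available. Feldheim and Sodin (2010) proved an upper bound with an unspecified constant in the exponent, for symmetrically distributed entries. At a fixed distance from the edge, Guionnet and Husson (2020) found the logarithmic asymptotics for sharp sub-Gaussian entries. For general sub-Gaussian Wigner matrices, Augeri, Guionnet and Husson (2021) and Cook, Ducatez and Guionnet (2023) studied the rate function, which is the Gaussian one near the edge but need not be so far from it. Exact asymptotics, including the exponent $4/15$, are known for determinantal ensembles (Eichelsbacher, Kriecherbauer and Schüler, 2016). To our knowledge, no analogue of Cramér's theorem on relative errors has been available for general entries, even independent ones.

Two special cases of (1.1), both with $N_i=n$, motivate the question.

**(I)** For independent continuous variables, Spearman's rank correlation matrix has the form (1.1), each population being a rescaling of $\{1,\dots,n\}$. Its TW limit is due to Bao (2019). If many groups of variables are tested for independence at once, each test must be calibrated at a very small level.

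**(II)** Parallel analysis (PA) compares the observed top eigenvalue with its distribution after each row of the data is permuted (Buja and Eyuboglu, 1992; Dobriban, 2020). In genetics, TW $p$-values far below the reach of simulation are commonly reported (Patterson, Price and Reich, 2006). One would like to know whether they agree with the exact permutation $p$-values.

The paper makes two contributions. The first is a comparison between $\lambda_1(S_n)$ and its Gaussian counterpart whose error decays with the tail probability. The second is a closed formula for permutation $p$-values that is asymptotically exact whenever they are of size $e^{-o(n)}$.

Section 2 states the results and introduces the basic object of the proof. Section 3 treats PA. Section 4 contains the proofs, and Section 5 discusses what remains open.

## 2. Notations and statements of main results

### 2.1. Main results

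Let $T=\operatorname{diag}(t_1,\dots,t_p)$ contain the population variances. For a finite population we use the divisor $N_i-1$, so that $\mathbb ES_n=T$. For $0<u<1/\max_it_i$, put
$$
f_1(u)=\frac1m\sum_{i=1}^p\frac{t_i}{1-t_iu},\qquad f(u)=\frac1u+f_1(u).
$$
The function $f$ is strictly convex. Its minimizer is denoted by $\xi_+$, and $E_+=f(\xi_+)$ is the right edge of the deformed Marchenko–Pastur law.

**Assumption 2.1.** There are constants $\tau\in(0,1)$ and $K\ge1$ such that the following hold.

(i) *(Dimensions.)* $\tau\le c_n:=p/m\le\tau^{-1}$.

(ii) *(Variances.)* $\tau\le t_i\le\tau^{-1}$ and $t_i\xi_+\le1-\tau$ for all $i$.

(iii) *(Data.)* One of two models holds.

* **Model (F).** $S_n$ is given by (1.1), with $n\le N_i\le\infty$. Every value of the $i$-th population lies within $K\sqrt{t_i}$ of its mean. The case $N_i=\infty$ means i.i.d. sampling from a distribution, and so includes sampling with replacement.
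* **Model (I).** $m=n$ and $S_n=m^{-1}T^{1/2}XX^\top T^{1/2}$. The $p\times n$ matrix $X$ has independent entries with mean $0$, variance $1$ and $\mathbb E\exp(x_{ij}^2/K^2)\le2$.

Condition (ii) is the usual regularity condition at the edge (El Karoui, 2007). For $T=I$ it follows from (i), after decreasing $\tau$. We assume no symmetry and no matching of third or fourth moments.

The reference matrix is $Q_n=m^{-1}T^{1/2}\mathcal X\mathcal X^\top T^{1/2}$, where $\mathcal X$ is $p\times m$ with i.i.d. $N(0,1)$ entries. Throughout, $c$ and $C$ are positive constants depending only on $\tau$ and $K$, and $n\ge C$.

**Theorem 2.2.** *Under Assumption 2.1, for all $\lambda\le E_+ +c$,*
$$
\big|\mathbb P(\lambda_1(S_n)>\lambda)-\mathbb P(\lambda_1(Q_n)>\lambda)\big|
\le C\,\mathbb E\,e^{-cn|\lambda_1(Q_n)-\lambda|}+Ce^{-cn}. \tag{2.1}
$$
*The inequality also holds with $S_n$ in place of $Q_n$ on the right.*

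The error is thus essentially the probability that $\lambda_1(Q_n)$ falls within $O(1/n)$ of $\lambda$. In particular, for $0\le u\le n$,
$$
\mathbb P(\lambda_1(S_n)>\lambda)\le C\,\mathbb P(\lambda_1(Q_n)>\lambda-u/n)+Ce^{-cu},
$$
and the same holds with the two matrices exchanged. For standardized data we can evaluate the right side of (2.1).

**Theorem 2.3.** *Suppose that Assumption 2.1 holds with $T=I$. For all $\lambda\le E_+ +c$,*
$$
\left|\frac{\mathbb P(\lambda_1(S_n)>\lambda)}{\mathbb P(\lambda_1(Q_n)>\lambda)}-1\right|\le C\rho_n(\lambda)\le\frac12,
\qquad \rho_n(\lambda):=n^{-1/3}+(\lambda-E_+)_+^{1/2}. \tag{2.2}
$$
*For every $\alpha\in[e^{-cn},1/2]$, the upper $\alpha$-quantiles of $\lambda_1(S_n)$ and $\lambda_1(Q_n)$ differ by at most $C/n$.*

To make this explicit, let $E_\pm=(1\pm\sqrt{c_n})^2$ and $\gamma=c_n^{-1/6}E_+^{2/3}$, and write $\lambda=E_+ +\gamma s\,m^{-2/3}$. Let $F_1$ be the type-1 TW distribution function. Define
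$$
\mathcal I(\lambda)=\int_{E_+}^{\max(\lambda,E_+)}\frac{\sqrt{(u-E_+)(u-E_-)}}{2u}\,du,
$$
$$
\Psi_n(\lambda)=\big(1-F_1(s)\big)\exp\Big\{\frac23s_+^{3/2}-m\mathcal I(\lambda)\Big\}.
$$

**Corollary 2.4.** *Suppose that Assumption 2.1 holds with $T=I$.*

(a) *For any $\varepsilon_n\to0$, uniformly in $\lambda\le E_+ +\varepsilon_n$,*
$$\mathbb P(\lambda_1(S_n)>\lambda)=(1+o(1))\,\Psi_n(\lambda).$$

(b) *For all $\lambda\le E_+ +c$, we have $c\,\Psi_n(\lambda)\le\mathbb P(\lambda_1(S_n)>\lambda)\le C\,\Psi_n(\lambda)$.*

(c) *Uniformly for $0\le s=O(n^{4/15})$,*
$$
\frac{\mathbb P(\lambda_1(S_n)>\lambda)}{1-F_1(s)}=(1+o(1))\exp\big\{-\chi_ns^{5/2}m^{-2/3}\big\},
\qquad \chi_n=\frac{2\gamma}5\Big(\frac1{8\sqrt{c_n}}-\frac1{E_+}\Big).
$$

So the TW tail is asymptotically exact for $s=o(n^{4/15})$. This range cannot be enlarged unless $c_n$ approaches one of the values $17\pm12\sqrt2$, where $\chi_n$ vanishes.

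**Corollary 2.5.** *Under Assumption 2.1(i), the conclusions of Theorem 2.3 and Corollary 2.4 hold for Spearman's matrix of independent continuous variables. They also hold for the sample correlation matrix in Model (F), whatever the positive variances $t_i$.*

**Remark 2.6.** The restriction $\lambda\le E_+ +c$, with $c$ depending on $K$, is necessary. In Model (I), let the entries equal $\pm K$ with probability $1/(2K^2)$ each, and $0$ otherwise. Fix $\lambda>E_+$ and let $K$ be large. The first column has squared norm above $n\lambda$ with probability at least $\exp\{-C(\lambda,\tau)n/K^2\}$. For large $K$ this is exponentially larger than the Wishart tail.

### 2.2. Basic notions

In Model (F), let $\mathbb V=\mathbf 1^\perp\subset\mathbb R^n$ and $\mathbf x_i=t_i^{-1/2}(\mathbf w_i-\bar w_i\mathbf 1)$. In Model (I), let $\mathbb V=\mathbb R^n$ and let $\mathbf x_i$ be the $i$-th row of $X$. In both cases $\dim\mathbb V=m$, and the $\mathbf x_i$ are independent and centered with covariance $I_{\mathbb V}$. The matrix $S_n$ has the same nonzero eigenvalues as
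$$
H=\sum_i\mathbf y_i\mathbf y_i^\top,\qquad \mathbf y_i=(t_i/m)^{1/2}\mathbf x_i. \tag{2.3}
$$

By Assumption 2.1, $\xi_+$ and $E_+$ are bounded above and below. Moreover $f_1(\xi_+)=E_+-1/\xi_+$ and $f''(u)\ge2u^{-3}$. We can therefore fix $\delta,\theta,\kappa>0$, depending only on $\tau$, such that $\xi:=\xi_+ +\delta$ satisfies
$$
\max_it_i(\xi+\delta)\le1-\theta,\qquad f_1(\xi+\delta)\le(1-4\theta)(E_+-\delta),\qquad f(\xi)\ge E_+ +4\kappa. \tag{2.4}
$$

For any positive semidefinite $H$ on $\mathbb V$ and real $z>\lambda_1(H)$, put
$$R_H(z)=(z-H)^{-1},\qquad \zeta_H(z)=m^{-1}\operatorname{Tr}R_H(z).$$
The *barrier* $b(H)$ is the unique $z>\lambda_1(H)$ with $\zeta_H(z)=\xi$. It increases with each eigenvalue of $H$. We write
$$
R_H=R_H(b(H)),\qquad \ell(H)=m\big(b(H)-\lambda_1(H)\big).
$$
From $\operatorname{Tr}R_H=m\xi$ we get $b(H)\ge1/\xi$ and $1/\xi\le\ell(H)\le m/\xi$. Comparing eigenvalues then gives
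$$
R_H\le(1+\xi L)\,R_H(z)\qquad\text{whenever } b(H)\le z\le b(H)+L/m. \tag{2.5}
$$

## 3. Applications

### 3.1. High-dimensional PA

Let $B$ be a fixed $p\times n$ data matrix whose rows have mean $0$ and variance $1$, with divisor $m=n-1$. Let $B_\pi$ be obtained by permuting the rows' entries independently and uniformly. Put
$$P_B(\lambda)=\mathbb P\big(\lambda_1(m^{-1}B_\pi B_\pi^\top)>\lambda\big).$$
The first step of PA evaluates $P_B$ at the observed top eigenvalue. This is Model (F) with $N_i=n$ and $T=I$, so no stochastic model for $B$ is needed.

**Corollary 3.1.** *Under Assumption 2.1(i), the following hold uniformly over all such $B$ with entries bounded by $K$.*

(a) *$P_B(\lambda)/\Psi_n(\lambda)\to1$ for $\lambda\le E_+ +o(1)$.*

(b) *At every level $\alpha\in[e^{-cn},1/2]$, the permutation critical value is within $C/n$ of the Wishart critical value.*

(c) *Let $\alpha_n\le1/2$. The TW critical value has permutation level $(1+o(1))\alpha_n$ if $\log(1/\alpha_n)=o(n^{2/5})$. A solution of $\Psi_n(\lambda)=\alpha_n$ has this property if $\log(1/\alpha_n)=o(n)$.*

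*Proof.* Parts (a) and (b) are cases of Corollary 2.4 and Theorem 2.3. In (c), the two conditions on $\alpha_n$ force $s=o(n^{4/15})$ and $\lambda\le E_+ +o(1)$, respectively. ∎

### 3.2. The direction of the error

We have $\chi_n<0$ when $17-12\sqrt2<c_n<17+12\sqrt2$, that is, roughly when $1/34<p/n<34$. At these aspect ratios, the TW $p$-value understates the permutation $p$-value once $s$ is of order $n^{4/15}$. The genotype data analyzed by Hu et al. (2023), with $p=9730$ and $n=1043$, have such an aspect ratio. Standardized genotypes are bounded as soon as their variances are bounded below.

## 4. Technical proofs

### 4.1. Proof strategy

We replace the rows by Gaussian rows one at a time, as in Pillai and Yin (2012). The usual error analysis discards the event on which a local law fails. Here the available bounds on that event far exceed the probability we want to compute. We therefore prove our estimates under a tilted measure that is concentrated on the rare event.

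The barrier makes this possible. It comes from Batson, Spielman and Srivastava (2012), and was used by Srivastava and Vershynin (2013) and Chafaï and Tikhomirov (2018) to bound extreme sample eigenvalues. One row moves it by $O(1/n)$ with exponential tails, *whatever the other rows are*. So a tilt by a function of the barrier changes the conditional law of a row only mildly.

We place the level $\xi$ strictly above $\xi_+$. Near the edge the Marchenko–Pastur equation cannot hold at this level, and this forces the barrier to lie within $O(1/n)$ of $\lambda_1$. Finally, the barrier is a smooth and even function of each row. Each replacement therefore costs a relative error $O(1/n)$, even when third moments do not vanish.

### 4.2. Notations

The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. By $\mathbf g$ we denote a standard Gaussian vector of $\mathbb V$, independent of everything else.

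A *row* is one of the $\mathbf x_i$ or a copy of $\mathbf g$. An *ensemble* is a sum (2.3) in which any subset of the $\mathbf x_i$ is replaced by independent Gaussian rows and at most one summand is omitted. An omission changes $f$ and $f_1$ by $O(1/n)$, which is harmless below. We write $H^{(i)}=H-\mathbf y_i\mathbf y_i^\top$, and $\mathbb P_i,\mathbb E_i$ for integration over row $i$ alone.

A *descendant* of a row $\mathbf x$ is a vector $\cos\vartheta\,J\mathbf x+\sin\vartheta\,\mathbf g$, where $\vartheta\in[0,\pi/2]$ and $J$ is a deterministic operator on $\mathbb V$ with $\|J\|\le1$.

Let $\mathcal A=\{(\mathbf e_j-\mathbf e_k)/\sqrt2:j\ne k\}$ in Model (F), and $\mathcal A=\{\mathbf e_1,\dots,\mathbf e_n\}$ in Model (I). For $\mathbf a\in\mathcal A$, put $J_{\mathbf a}=I-\mathbf a\mathbf a^\top$ and $H^{\mathbf a}=J_{\mathbf a}HJ_{\mathbf a}$.

### 4.3. Large deviation estimates for one row

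**Lemma 4.1.** *Let $\mathbf x$ be a row.*

(a) *For every deterministic operator $A$ on $\mathbb V$ and $u\ge0$,*
$$\mathbb P\big(\big|\|A\mathbf x\|-\|A\|_F\big|>u\|A\|\big)\le Ce^{-cu^2}.$$
*The bound on upward deviations also holds for every descendant of $\mathbf x$.*

(b) *For $\mathbf a\in\mathcal A$, the conditional law of $\mathbf a^\top\mathbf x$ given $J_{\mathbf a}\mathbf x$ is centered and sub-Gaussian with constant $C$.*

*Proof.* For independent sub-Gaussian coordinates, the first part of (a) is Theorem 2.1 of Rudelson and Vershynin (2013). This includes Gaussian rows.

In Model (F) we use convex concentration. A convex 1-Lipschitz function of a uniformly permuted vector with bounded entries, or of bounded independent variables, has sub-Gaussian deviations from its mean, with a constant depending only on the bound (Talagrand, 1995; Adamczak, Chafaï and Wolff, 2016, Theorem 3.1). Apply this to $\|A\mathbf x\|$, viewed as a function of the permuted population. Its second moment is $\|A\|_F^2$, so its mean is $\|A\|_F+O(\|A\|)$.

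For a descendant $\tilde{\mathbf x}$, condition on $\mathbf x$. Then $\|A\tilde{\mathbf x}\|$ is an $\|A\|$-Lipschitz function of $\mathbf g$ with mean at most $\max(\|AJ\mathbf x\|,\|A\|_F)$. Gaussian concentration and the bound for $AJ$ finish (a).

Part (b) is clear for Gaussian rows and in Model (I). In Model (F), exchanging coordinates $j$ and $k$ preserves the law of $\mathbf x$, fixes $J_{\mathbf a}\mathbf x$, and changes the sign of the bounded variable $\mathbf a^\top\mathbf x$. ∎

In the next two lemmas, $H'$ is an arbitrary deterministic positive semidefinite operator on $\mathbb V$. We take $t\in\{t_1,\dots,t_p\}$, and for $\mathbf x\in\mathbb V$ we put $\mathbf y=(t/m)^{1/2}\mathbf x$ and $H=H'+\mathbf y\mathbf y^\top$.

**Lemma 4.2.** *There is a function $\Lambda=\Lambda(H',\mathbf x)\ge1$ such that*
$$
0\le m\big(b(H)-b(H')\big)\le\Lambda,\qquad 1+\mathbf y^\top R_H\mathbf y\le C\Lambda. \tag{4.1}
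$$
*If $\mathbf x$ is a descendant of a row, then for all $L\ge1$,*
$$
\mathbb P(\Lambda>L)\le Ce^{-cL},\qquad
\mathbb P\big(\mathbf y^\top R_{H'}(b(H')+L/m)\,\mathbf y>t(\xi+\delta)\big)\le Ce^{-cL}. \tag{4.2}
$$

*Proof.* Put $z=b(H')+L/m$ and $R'=R_{H'}(z)$. Let $\Lambda$ be the least integer $L\ge1$ such that
$$
\mathbf y^\top R'\mathbf y\le1-\theta,\qquad \mathbf y^\top R'^2\mathbf y\le\theta\,\frac Lm\operatorname{Tr}R'^2. \tag{4.3}
$$
Both conditions hold once $L\ge C(1+\|\mathbf x\|^2)$. Under (4.3) we have $\lambda_1(H)<z$, and the Sherman–Morrison formula gives
$$
\operatorname{Tr}R_H(z)=\operatorname{Tr}R'+\frac{\mathbf y^\top R'^2\mathbf y}{1-\mathbf y^\top R'\mathbf y}
\le\operatorname{Tr}R'+\frac Lm\operatorname{Tr}R'^2\le\operatorname{Tr}R_{H'}=m\xi. \tag{4.4}
$$
Hence $b(H)\le z$. Also $\mathbf y^\top R_H(z)\mathbf y\le1/\theta$, so (2.5) completes (4.1).

For (4.2), apply Lemma 4.1(a) to $A=(R'/m)^{1/2}$, which satisfies $\|A\|_F^2\le\xi$ and $\|A\|^2\le1/L$. This gives the second bound in (4.2). By (2.4), it also bounds the probability that the first condition in (4.3) fails. The second condition fails only if $\|R'\mathbf x\|^2>cL\|R'\|_F^2$, which again has probability at most $Ce^{-cL}$. ∎

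**Lemma 4.3.** *Let $A=(R_{H'}/m)^{1/2}$. The function $\mathbf x\mapsto b(H)$ is smooth and even, and for $1\le k\le6$,*
$$
m\,\big|D^kb\,[\mathbf h_1,\dots,\mathbf h_k]\big|\le C\,\ell(H')\,\Lambda^{k+1}\prod_{l=1}^k\|A\mathbf h_l\|.
$$

*Proof.* Evenness is clear, and smoothness follows from the implicit function theorem. By polarization we may take all $\mathbf h_l$ equal to $\mathbf h$. Write $R=R_H$ and $\mathbf v=(t/m)^{1/2}\mathbf h$. The Sherman–Morrison formula and (4.1) give
$$R\le(1+\mathbf y^\top R\mathbf y)\,R_{H'}(b(H))\le C\Lambda R_{H'}.$$
Thus $\|R^{1/2}\mathbf y\|\le C\Lambda^{1/2}$ and $\|R^{1/2}\mathbf v\|\le C\Lambda^{1/2}\|A\mathbf h\|$. For complex $\eta$ with $|\eta|\le c/(\Lambda\|A\mathbf h\|)$, the matrix
$$V(\eta)=R^{1/2}\{\eta(\mathbf y\mathbf v^\top+\mathbf v\mathbf y^\top)+\eta^2\mathbf v\mathbf v^\top\}R^{1/2}$$
therefore has $\|V(\eta)\|_1\le1/20$. For small real $\eta$, replacing $\mathbf x$ by $\mathbf x+\eta\mathbf h$ shifts the barrier by a small root $\beta$ of
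$$
\phi(\beta,\eta)=\operatorname{Tr}\big[R\,(I+\beta R-V(\eta))^{-1}\big]-\operatorname{Tr}R.
$$

Consider the disc $|\beta|\le1/(4\|R\|)$. If $\mu_j$ are the eigenvalues of $R$, then $\phi(\beta,0)=-\beta\sum_j\mu_j^2/(1+\beta\mu_j)$, and $\operatorname{Re}(1+\beta\mu_j)^{-1}\ge4/5$. So $\phi(\cdot,0)$ has one simple zero in the disc, and modulus at least $\|R\|/5$ on its boundary. The resolvent identity gives
$$|\phi(\beta,\eta)-\phi(\beta,0)|\le\tfrac83\|R\|\,\|V(\eta)\|_1<\|R\|/5.$$
By Rouché's theorem there is a unique root $\beta(\eta)$ in the disc, and it is analytic in $\eta$. It satisfies
$$m|\beta(\eta)|\le\ell(H)\le\ell(H')+\Lambda\le C\ell(H')\Lambda.$$
Cauchy's estimates at $\eta=0$ prove the lemma. ∎

### 4.4. Global estimates

Let $H$ be an ensemble, let $z>\lambda_1(H)$, and put $q_i(z)=\mathbf y_i^\top R_{H^{(i)}}(z)\mathbf y_i\in[0,1)$. Taking the trace of $(z-H)R_H(z)=I$ gives
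$$
z\,\zeta_H(z)=1+\frac1m\sum_i\frac{q_i(z)}{1-q_i(z)}. \tag{4.5}
$$

**Lemma 4.4.** *For every ensemble $H$ and $\mathbf a\in\mathcal A$,*
$$
\mathbb P\big(b(H^{\mathbf a})<E_+-\delta\big)+\mathbb P\big(\lambda_1(H)\le E_+ +2\kappa,\ b(H)>E_+ +3\kappa\big)\le Ce^{-cn}.
$$

*Proof.* Fix a small constant $\varepsilon>0$. We claim that, with probability at least $1-Ce^{-cn}$,
$$
|z-f(\zeta_H(z))|\le\varepsilon\quad\text{whenever }\lambda_1(H)+\varepsilon\le z\le1/\varepsilon\text{ and }\zeta_H(z)\le\xi. \tag{4.6}
$$
Fix $z$ and a much smaller constant $\varepsilon'$. If $\lambda_1(H^{(i)})\le z-\varepsilon$, Lemma 4.1(a) gives $|q_i(z)-t_i\zeta_{H^{(i)}}(z)|\le\varepsilon'$ with $\mathbb P_i$-probability at least $1-Ce^{-cn}$. Under the conditions in (4.6), interlacing gives $|\zeta_{H^{(i)}}(z)-\zeta_H(z)|\le1/(m\varepsilon)$. Insert these estimates in (4.5) and divide by $\zeta_H(z)\ge1/z$. A union bound covers all $i$ and all relevant $z\in m^{-1}\mathbb Z$. Other values of $z$ are handled by rounding up, since $\zeta_H$ is $\varepsilon^{-2}$-Lipschitz there. This proves (4.6). The same proof applies to $H^{\mathbf a}$, because projecting the rows changes the mean of $q_i(z)$ only by $t_i/(mz)$.

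If $b(H^{\mathbf a})<E_+-\delta$, then (4.6) for $H^{\mathbf a}$ at $z=b(H^{\mathbf a})+\varepsilon$ contradicts $f\ge E_+$. On the second event of the lemma, choose $z>b(H)$ with $\zeta_H(z)=\xi_+$. Then $\lambda_1(H)+\kappa\le z\le\lambda_1(H)+1/\xi_+$. Now (4.6) gives $z\le E_+ +\varepsilon$, again a contradiction. ∎

### 4.5. Local estimates under a tilted measure

A *weight* is a positive function $\omega$ on $\mathbb R$ whose logarithm is $\sigma m$-Lipschitz. Here $\sigma>0$ is a sufficiently small constant. The constants in this subsection do not change when $\sigma$ is decreased. For an ensemble $H$, define
$$
\mathbb E_\omega Z=\frac{\mathbb E[\omega(b(H))Z]}{\mathbb E\,\omega(b(H))},
$$
and let $\mathbb P_\omega$ be the corresponding probability.

**Lemma 4.5.** *For every ensemble $H$, weight $\omega$ and row index $i$:*

(a) $c\,\omega(b(H^{(i)}))\le\mathbb E_i\,\omega(b(H))\le C\,\omega(b(H^{(i)}))$.

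(b) *If $\mathbb E_iZ^2\le u^2$ almost surely for a constant $u\ge0$, then $\mathbb E_\omega|Z|\le Cu$.*

(c) *Every event $\mathcal E$ satisfies $\mathbb P_\omega(\mathcal E)\le e^{C\sigma n}\,\mathbb P(\mathcal E)^{1/2}$.*

*Proof.* By (4.1), the ratio $\omega(b(H))/\omega(b(H^{(i)}))$ lies between $e^{-\sigma\Lambda}$ and $e^{\sigma\Lambda}$. By (4.2), $\mathbb E_ie^{\sigma_0\Lambda}\le C$ for some constant $\sigma_0>0$. Take $2\sigma\le\sigma_0$. Jensen's inequality gives (a), and the Cauchy–Schwarz inequality then gives (b).

For (c), add the rows one by one, starting from $b(0)=1/\xi$. This yields $\mathbb Ee^{\sigma_0mb(H)}\le e^{Cn}$. By Jensen's inequality, $\mathbb Eb(H)\le C$ and $\mathbb Ee^{2\sigma mb(H)}\le e^{C\sigma n}$. Hence
$$\mathbb E\,\omega(b(H))^2\le\omega(0)^2e^{C\sigma n},\qquad \mathbb E\,\omega(b(H))\ge\omega(0)e^{-C\sigma n},$$
and the Cauchy–Schwarz inequality gives (c). ∎

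The next lemma shows that the barrier stays close to the largest eigenvalue.

**Lemma 4.6.** *For every ensemble $H$, weight $\omega$ and $L\ge1$,*
$$\mathbb P_\omega\big(\ell(H)>L,\ b(H)\le E_+ +3\kappa\big)\le Ce^{-cL}.$$

*Proof.* Write $b=b(H)$ and fix a small constant $\varepsilon$. Suppose that $q_i(b)\ge t_i(\xi-\varepsilon)$ for all but $\varepsilon p$ indices. Then (4.5) at $z=b$ and (2.4) give $b\ge f(\xi)-C\varepsilon>E_+ +3\kappa$. So on the event in the lemma, at least $\varepsilon p$ of the events
$$\mathcal E_i=\{\ell(H)>L,\ q_i(b)<t_i(\xi-\varepsilon)\}$$
occur. By Markov's inequality and Lemma 4.5(b), it suffices to show that $\mathbb P_i(\mathcal E_i)\le Ce^{-cL}$.

Choose $\varepsilon'\in(0,1/2]$ with $\xi/(1+2\varepsilon')\ge\xi-\varepsilon/2$, and put $z_i=b(H^{(i)})+\varepsilon'L/m$. By Lemma 4.2, $\mathbb P_i(b>z_i)\le Ce^{-cL}$. On $\mathcal E_i\cap\{b\le z_i\}$ we have
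$$\ell(H^{(i)})\ge L/2,\qquad q_i(z_i)\le q_i(b)<t_i(\xi-\varepsilon).$$
The first condition does not involve row $i$. It implies $\zeta_{H^{(i)}}(z_i)\ge\xi/(1+2\varepsilon')$ and $\|R_{H^{(i)}}(z_i)\|\le2m/L$. By Lemma 4.1(a), the second condition then has $\mathbb P_i$-probability at most $Ce^{-cL}$. ∎

We also need the resolvent at the barrier to be delocalized on the rare event.

**Lemma 4.7.** *For every ensemble $H$, weight $\omega$ and $\mathbf a\in\mathcal A$, we have $\mathbb E_\omega(\mathbf a^\top R_H\mathbf a)^6\le C$.*

*Proof.* Let $Y$ have rows $\mathbf y_i$, so that $H=Y^\top Y$. Put $\mathbf d=Y\mathbf a$ and $\mathcal S=YJ_{\mathbf a}Y^\top$. Then $YY^\top=\mathcal S+\mathbf d\mathbf d^\top$, and $\mathcal S$ has the same nonzero eigenvalues as $H^{\mathbf a}$. In particular $b(H^{\mathbf a})\le b(H)$.

Let $\mathcal F$ be generated by all the $J_{\mathbf a}\mathbf x_i$. Given $\mathcal F$, the coordinates of $\sqrt m\,\mathbf d$ are independent, centered and uniformly sub-Gaussian, by Lemma 4.1(b). Their conditional variances are $t_iv_i$, where the $v_i$ are independent and bounded with mean $1$. For $L\ge1$, define the $\mathcal F$-measurable quantities
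$$
z_L=b(H^{\mathbf a})+\frac Lm,\qquad G_L=(z_L-\mathcal S)^{-1},\qquad
\Theta_L=\mathbb E[\mathbf d^\top G_L\mathbf d\mid\mathcal F]=\frac1m\sum_it_iv_i(G_L)_{ii}.
$$
Note that $\Theta_L$ decreases in $L$.

*Step 1.* We show that
$$
\mathbb P_\omega(\Theta_L>1-2\the\mspace{0mu}\theta)\le Ce^{-cL}+Ce^{-cn}. \tag{4.7}
$$
Let $q_i$ be the quadratic form in (4.5) for the matrix $H^{\mathbf a}$ at $z_L$. Let $\Lambda_i$ be the quantity of Lemma 4.2 for adding the row $J_{\mathbf a}\mathbf x_i$ to $(H^{(i)})^{\mathbf a}$. This row is a descendant of $\mathbf x_i$. The Schur complement formula and (4.1) give
$$z_L(G_L)_{ii}=\frac1{1-q_i}\le C\Lambda_i.$$
Therefore
$$
\Theta_L\le\frac1{z_Lm}\sum_i\frac{t_iv_i}{1-t_i(\xi+\delta)}+\frac Cm\sum_i\Lambda_i\,\mathbb 1\{q_i>t_i(\xi+\delta)\}.
$$
By Hoeffding's inequality, Lemma 4.4 and (2.4), the first term exceeds $1-3\theta$ with probability at most $Ce^{-cn}$. Lemma 4.5(c) transfers this bound to $\mathbb P_\omega$. Since $z_L\ge b((H^{(i)})^{\mathbf a})+L/m$, (4.2) and Lemma 4.5(b) show that the second term has $\mathbb E_\omega$-mean at most $Ce^{-cL}$. This proves (4.7).

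*Step 2.* Let $\mathcal B_L$ be the event that at least one of the following inequalities fails:
$$
\mathbf d^\top G_L\mathbf d\le1-\theta,\qquad
\mathbf d^\top G_L^2\mathbf d\le\theta\,\frac Lm\operatorname{Tr}R_{H^{\mathbf a}}(z_L)^2.
$$
Off $\mathcal B_L$, the computation (4.4), applied to $\mathcal S+\mathbf d\mathbf d^\top$, gives $b(H)\le z_L$. Indeed, the additional zero eigenvalues contribute equally to the traces before and after the update. Moreover,
$$\mathbf a^\top R_H(z_L)\mathbf a=\frac1{z_L(1-\mathbf d^\top G_L\mathbf d)}\le C.$$
So (2.5) gives $\mathbf a^\top R_H\mathbf a\le CL$ off $\mathcal B_L$.

The Hanson–Wright inequality (Rudelson and Vershynin, 2013) bounds the probability that a quadratic form with matrix $M$, in independent centered sub-Gaussian variables, deviates from its mean by $u$. The bound is $2\exp\{-c\min(u^2/\|M\|_F^2,\,u/\|M\|)\}$. We have
$$\|G_L\|\le m/L,\qquad \operatorname{Tr}G_L\le Cm,\qquad \operatorname{Tr}G_L^2\le C\operatorname{Tr}R_{H^{\mathbf a}}(z_L)^2.$$
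Hence, on $\{\Theta_L\le1-2\theta\}$,
$$\mathbb P(\mathcal B_{L'}\mid\mathcal F)\le Ce^{-c_1L'}\qquad\text{for all }L'\ge L,$$
with $c_1>0$ independent of $\sigma$. Put $U=m(b(H)-b(H^{\mathbf a}))\ge0$. On the same event it follows that $\mathbb E[U\mid\mathcal F]\le L+C$ and $\mathbb E[e^{2\sigma U}\mid\mathcal F]\le Ce^{2\sigma L}$. The Cauchy–Schwarz and Jensen inequalities now give, still on that event,
$$
\frac{\mathbb E[\omega(b(H))\mathbb 1_{\mathcal B_L}\mid\mathcal F]}{\mathbb E[\omega(b(H))\mid\mathcal F]}\le Ce^{-(c_1/2-2\sigma)L}.
$$
Together with (4.7), this yields $\mathbb P_\omega(\mathbf a^\top R_H\mathbf a>CL)\le Ce^{-cL}+Ce^{-cn}$. Since $\mathbf a^\top R_H\mathbf a\le m\xi$ always, the lemma follows. ∎

### 4.6. Normal approximation for even functions

For sums of independent vectors, it is classical that smooth even functions are approximated at rate $1/n$; see Götze (1985) and Barbour (1986). We need a version that also covers sampling without replacement.

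Let $\mathbf x$ be one of the $\mathbf x_i$. Let $A$ be positive definite on $\mathbb V$ with $\|A\|_F^2\le\xi$, and let $\Pi$ project $\mathbb R^n$ onto $\mathbb V$. Put
$$
r_j=\sqrt n\,\|A\Pi\mathbf e_j\|,\qquad M_k=1+\frac1n\sum_jr_j^k.
$$
We consider smooth functions $F$ on $\mathbb V$ whose derivatives, of the orders used, grow at most polynomially. Let $|D^kF|_A$ be the supremum of $|D^kF[\mathbf h_1,\dots,\mathbf h_k]|$ over $\|A\mathbf h_l\|\le1$. Define
$$
[F]_k=\sup_{\tilde{\mathbf x}}\big(\mathbb E\,|D^kF(\tilde{\mathbf x})|_A^2\big)^{1/2},
$$
where the supremum is over all descendants of $\mathbf x$.

**Lemma 4.8.** *If $F$ is even, then*
$$|\mathbb EF(\mathbf x)-\mathbb EF(\mathbf g)|\le Cn^{-1}M_6\max_{2\le k\le6}[F]_k.$$

*Proof.* Normalize the maximum to be $1$. Extend all functions to $\mathbb R^n$ by composing with $\Pi$, and write $G_j=\partial_jG$. Then $[G_j]_k\le n^{-1/2}r_j[G]_{k+1}$. All Taylor remainders below are taken in integral form. They involve only points $(I-u\mathbf a\mathbf a^\top)\mathbf x$ with $\mathbf a\in\mathcal A$ and $0\le u\le2$, which are descendants of $\mathbf x$.

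Let $Z=1$ in Model (I). In Model (F), let $Z$ be any symmetric function of the coordinates of $\mathbf x$ with $\mathbb EZ^4\le C$. Put
$$\mathcal LG(\mathbf x)=\mathbf x\cdot\nabla G(\mathbf x)-\Delta G(\mathbf x),\qquad
G^\vartheta(\mathbf x)=\mathbb E_{\mathbf g}G(\cos\vartheta\,\mathbf x+\sin\vartheta\,\mathbf g).$$
Gaussian integration by parts gives
$$
\mathbb E[ZG(\mathbf x)]-\mathbb EZ\,\mathbb EG(\mathbf g)=\int_0^{\pi/2}\tan\vartheta\;\mathbb E[Z\,\mathcal LG^\vartheta(\mathbf x)]\,d\vartheta. \tag{4.8}
$$
We have $[G^\vartheta]_k\le\cos^k\vartheta\,[G]_k$, and $G^\vartheta$ is even when $G$ is. It therefore suffices to prove that $|\mathbb E\mathcal LF(\mathbf x)|\le CM_6/n$.

In each model we first prove the cruder bound
$$
|\mathbb E[Z\,\mathcal LG(\mathbf x)]|\le Cn^{-1/2}M_3\big([G]_2+[G]_3\big) \tag{4.9}
$$
for arbitrary $G$. By (4.8), the same bound then holds for the left side of (4.8). The function $F_{jjj}$ is odd, so its Gaussian mean vanishes. Hence (4.9) implies
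$$
\sum_j|\mathbb E[ZF_{jjj}(\mathbf x)]|\le CM_3^2/n\le CM_6/n. \tag{4.10}
$$

*Model (I).* Taylor expansion in $x_j$ around $0$ gives both of the following:
$$
\mathbb E[x_jG_j-G_{jj}]=O\big(n^{-3/2}r_j^3[G]_3\big),\qquad
\mathbb E[x_jG_j-G_{jj}]=\tfrac12\,\mathbb Ex_j^3\;\mathbb EG_{jjj}+O\big(n^{-2}r_j^4[G]_4\big).
$$
The first proves (4.9). The second, with $G=F$ and (4.10), proves the lemma.

*Model (F).* Here $|x_j|\le2K$, $\sum_jx_j=0$ and $\sum_jG_j=0$. For a pair $j,k$, write $d=x_j-x_k$ and $\partial=\partial_j-\partial_k$. Put $\mathbf x(u)=\mathbf x-ud(\mathbf e_j-\mathbf e_k)$. Then $\mathbf x^{jk}:=\mathbf x(1)$ is $\mathbf x$ with coordinates $j$ and $k$ exchanged. We have
$$\mathbf x\cdot\nabla G=\frac1{2n}\sum_{j,k}d\,\partial G.$$
By exchangeability,
$$
\mathbb E[Zd\,\partial G(\mathbf x)]=\frac12\,\mathbb E\big[Zd\,\big(\partial G(\mathbf x)-\partial G(\mathbf x^{jk})\big)\big]
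=\frac12\int_0^1\mathbb E[Zd^2\,\partial^2G(\mathbf x(u))]\,du.
$$
The last integrand takes the same value at $u=0$ and $u=1$. Replacing it by that value therefore causes an error bounded by the supremum of its first derivative, and also by the supremum of its second derivative.

Put $v=\|\mathbf x\|^2/n$ and $h_j=x_j^2-v$. Expanding the squares, and using $\sum_kx_k=0$ and $\sum_kG_{jk}=0$, gives
$$
\frac1{4n}\sum_{j,k}d^2\,\partial^2G=v\,\Delta G+\frac12\sum_jh_jG_{jj}+\frac1nD^2G[\mathbf x,\mathbf x].
$$
Consequently,
$$
\mathbb E[Z\mathcal LG]=\mathbb E[Z(v-1)\Delta G]+\frac12\sum_j\mathbb E[Zh_jG_{jj}]+\frac1n\,\mathbb E\big[Z\,D^2G[\mathbf x,\mathbf x]\big]+\mathrm{Err}, \tag{4.11}
$$
where $|\mathrm{Err}|\le C\min\{n^{-1/2}M_3[G]_3,\ n^{-1}M_4[G]_4\}$.

By Lemma 4.1(a), $\sqrt n\,(v-1)$ and $\|A\mathbf x\|$ have bounded moments. So the first and third terms of (4.11) are $O(n^{-1/2}[G]_2)$ and $O(n^{-1}[G]_2)$. For the second term, exchangeability and $\sum_kh_k=0$ give
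$$
\sum_j\mathbb E[Zh_jG_{jj}(\mathbf x)]=\frac1n\sum_{j,k}\mathbb E\big[Zh_k\big(G_{jj}(\mathbf x^{jk})-G_{jj}(\mathbf x)\big)\big]. \tag{4.12}
$$
This is $O(n^{-1/2}M_3[G]_3)$, which proves (4.9).

Now take $G=F$ and $Z=1$ in (4.11). For the first term, apply (4.8) and (4.9) to the function $\Delta F$, with $\sqrt n\,(v-1)$ in the role of $Z$. Since $\mathbb Ev-1=-1/n$, that term is $O(M_3/n)$.

For the second term, expand (4.12) to first order. With $\mu_3=n^{-1}\sum_kx_k^3$, it equals
$$
\sum_j\mathbb E[\mu_3F_{jjj}]+\frac1n\sum_j\mathbb E\,DF_{jj}[\,x_j\mathbf h-\mathbf h\circ\mathbf x\,]+O(M_4/n),
$$
where $\mathbf h=(h_k)_k$ and $\mathbf h\circ\mathbf x=(h_kx_k)_k$. The first sum is covered by (4.10). The vectors $\mathbf h$ and $\mathbf h\circ\mathbf x$ are exchangeable with bounded coordinates. Any such vector $\mathbf z$ satisfies
$$\mathbb E\|A\Pi\mathbf z\|^2=\tfrac12\,\mathbb E(z_1-z_2)^2\,\|A\|_F^2\le C.$$
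The second sum, with its factor $1/n$, is thus at most $Cn^{-2}\sum_jr_j^2\le C/n$. ∎

### 4.7. Comparison of the tails

*Proof of Theorem 2.2.* Let $\lambda\le E_+ +2\kappa$, and put
$$
\omega(u)=\operatorname{sech}(\sigma m(u-\lambda)),\qquad
\psi(u)=\tfrac12\big\{1+\tanh(\sigma m(u-\lambda))\big\}.
$$
Then $\omega$ is a weight, and $\omega(u)\le Ce^{-cn}$ for $u>E_+ +3\kappa$. Both $\varphi=\omega$ and $\varphi=\psi$ satisfy $|\varphi^{(k)}|\le Cm^k\omega$ for $1\le k\le6$.

Let $H_i$ be the ensemble with $p$ rows whose first $i$ rows are Gaussian. Thus $H_0$ corresponds to $S_n$ and $H_p$ to $Q_n$. Put $\Omega_i=\mathbb E\,\omega(b(H_i))$.

*One replacement.* Condition on $H'=H_i^{(i)}=H_{i-1}^{(i)}$, and set
$$F(\mathbf x)=\varphi\big(b(H'+t_im^{-1}\mathbf x\mathbf x^\top)\big),\qquad A=(R_{H'}/m)^{1/2}.$$
The chain rule and Lemmas 4.2 and 4.3 give, for $1\le k\le6$,
$$|D^kF|_A\le C\,\omega(b(H'))\,\ell(H')^6\Lambda^{12}e^{\sigma\Lambda}.$$
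Hence $[F]_k\le C\omega(b(H'))\ell(H')^6$ by (4.2). The same bounds, with $|\varphi^{(k)}|\le Cm^k$ and $\Lambda\le C(1+\|\mathbf x\|^2)$, show that the derivatives grow polynomially. Since $F$ is even, Lemma 4.8 yields
$$
|\mathbb E\varphi(b(H_i))-\mathbb E\varphi(b(H_{i-1}))|\le\frac Cn\,\mathbb E\big[\omega(b(H'))\,\ell(H')^6M_6\big]. \tag{4.13}
$$

The event $b(H')>E_+ +3\kappa$ contributes at most $Ce^{-cn}$, because $\ell(H')\le Cn$ and $M_6\le Cn^3$. On its complement we use the measure $\mathbb P_\omega$ of the ensemble $H'$. Lemma 4.6 bounds the moments of $\ell(H')$ there. In Model (I), $r_j^2=\mathbf e_j^\top R_{H'}\mathbf e_j$. In Model (F), the identity $\Pi\mathbf e_j=n^{-1}\sum_k(\mathbf e_j-\mathbf e_k)$ and convexity bound $r_j^{12}$ by a constant times an average of $(\mathbf a^\top R_{H'}\mathbf a)^6$ over elements $\mathbf a\in\mathcal A$. In both models, Lemma 4.7 gives $\mathbb E_\omega M_6^2\le C$. By the Cauchy–Schwarz inequality and Lemma 4.5(a), the right side of (4.13) is at most
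$$
\frac Cn\min(\Omega_{i-1},\Omega_i)+Ce^{-cn}.
$$

*Summation.* Take $\varphi=\omega$ and iterate. Since $(1+C/n)^p\le C$, we get $\max_i\Omega_i\le C\Omega+Ce^{-cn}$, where $\Omega=\min(\Omega_0,\Omega_p)$. Taking $\varphi=\psi$ and summing over $i$ then gives
$$
|\mathbb E\psi(b(H_0))-\mathbb E\psi(b(H_p))|\le C\Omega+Ce^{-cn}. \tag{4.14}
$$

*Return to the eigenvalue.* Let $H=H_i$ with $i\in\{0,p\}$, and abbreviate $b,\ell,\lambda_1$. We have $|\psi(b)-\mathbb 1\{b>\lambda\}|\le\omega(b)$. If $\lambda_1\le\lambda<b$, then $\omega(b)e^{\sigma\ell}\ge1$. Lemmas 4.4 and 4.6 therefore give
$$
|\mathbb P(\lambda_1>\lambda)-\mathbb E\psi(b)|\le\Omega_i+\mathbb E\big[\omega(b)e^{\sigma\ell};\,b\le E_+ +3\kappa\big]+Ce^{-cn}\le C\Omega_i+Ce^{-cn}. \tag{4.15}
$$
By Lemma 4.6, there is a constant $L$ such that $\{\ell>L,\ b\le E_+ +3\kappa\}$ contributes at most half of $\Omega_i$. On $\{\ell\le L\}$ we have $\omega(b)\le e^{\sigma L}\omega(\lambda_1)$. Hence
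$$\Omega_i\le C\,\mathbb Ee^{-\sigma m|\lambda_1-\lambda|}+Ce^{-cn}.$$
Combined with (4.14) and (4.15), this proves both versions of (2.1). ∎

### 4.8. The Wishart tail and the remaining proofs

Let $T=I$, $P(\lambda)=\mathbb P(\lambda_1(Q_n)>\lambda)$ and $\mathfrak h=-P'/P$. We use Johnstone's theorem, $P(\lambda)\to1-F_1(s)$ for fixed $s$. We also use the following consequence of the formula of Tracy and Widom (1996):
$$1-F_1(s)\sim\frac{e^{-2s^{3/2}/3}}{4\sqrt\pi\,s^{3/4}},\qquad s\to\infty.$$
Expanding the integrand of $\mathcal I$ at $E_+$ gives, for $E_+\le\lambda\le E_+ +1$,
$$
m\mathcal I(\lambda)\asymp s^{3/2},\qquad
m\mathcal I(\lambda)=\tfrac23s^{3/2}+\chi_ns^{5/2}m^{-2/3}+O(s^{7/2}m^{-4/3}). \tag{4.16}
$$

The next lemma concerns only the Gaussian model. The alternating sum in its proof is the Euler characteristic approximation of Kuriki and Takemura (2008). For the log-concavity argument, see also Baslingker, Krishnapur and Madiman (2024).

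**Lemma 4.9.**

(a) *There are numbers $D_n\to(4\sqrt\pi)^{-1}$ such that, for $s\ge C$ and $\lambda\le E_+ +1$,*
$$P(\lambda)=D_ns^{-3/4}\exp\big\{-m\mathcal I(\lambda)+O\big(s^{-3/2}+(\lambda-E_+)^{1/2}\big)\big\}.$$

(b) *For $1/2\le\lambda\le E_+ +1/4$, we have $\mathfrak h(\lambda)\le Cn\rho_n(\lambda)$. If also $P(\lambda)\le2/3$, then $\mathfrak h(\lambda)\ge cn\rho_n(\lambda)$.*

*Proof.* Put $k=\min(p,m)$ and $\nu=|p-m|$. The nonzero eigenvalues $\mu_1>\dots>\mu_k$ of $mQ_n$ have density proportional to
$$
\prod_{i<j}(\mu_i-\mu_j)_+\prod_i\mu_i^{(\nu-1)/2}e^{-\mu_i/2}. \tag{4.17}
$$
Let $W'$ be a Wishart matrix of order $k-1$ with the same $\nu$. It is obtained by deleting one row and one column of the Gaussian data matrix.

Given $\mu_1=y$, the other eigenvalues have the law of the spectrum of $W'$, reweighted by the decreasing function $\prod_j(y-\mu_j)_+$. The density (4.17) is log-supermodular, because $(u-v)_+$ is a log-concave function of $u-v$. Under such a density, an increasing function and a decreasing function are negatively correlated (the FKG inequality; Karlin and Rinott, 1980). Hence
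$$\mathbb P(\mu_2>m\lambda\mid\mu_1)\le\mathbb P(\lambda_1(W')>m\lambda)\le P(\lambda).$$
The alternating sum $\widetilde P(\lambda)=\sum_j(-1)^{j-1}\mathbb P(\mu_j>m\lambda)$ therefore satisfies
$$
P-P^2\le\widetilde P\le P. \tag{4.18}
$$

By (4.17), the alternating sum of the densities of the $\mu_j$ is proportional to $y^{(\nu-1)/2}e^{-y/2}\,\mathbb E\det(y-W')$. The expected determinant is a multiple of the Laguerre polynomial $L^{(\nu)}_{k-1}(y)$. Thus $\widetilde P(\lambda)$ is a multiple of $\int_{m\lambda}^\infty U(y)\,y^{-1}dy$, where $U(y)=y^{(\nu+1)/2}e^{-y/2}L_{k-1}^{(\nu)}(y)$. Laguerre's equation gives $U''=qU$, with
$$
q(y)=\frac{y^2-2(p+m-1)y+\nu^2-1}{4y^2}=\frac{(y-y_+)(y-y_-)}{4y^2},\qquad y_\pm=mE_\pm+O(1).
$$

We apply the Liouville–Green theorem (Olver, 1974, Chapter 6, Theorem 2.1). It states that the decaying solution is a multiple of
$$q^{-1/4}\exp\Big(-\int_{y_+}^y\sqrt q\Big)\,(1+\epsilon(y)),\qquad
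|\epsilon(y)|\le\exp\Big(\frac12\int_y^\infty\big|q^{-1/4}(q^{-1/4})''\big|\Big)-1.$$
With $d=y-y_+$, we have $q\asymp\min(d/m,1)$ and $|q^{(j)}|\le Cq\,d^{-j}$ for $j=1,2$. So $\epsilon(y)=O(s^{-3/2})$ for all $y\ge m\lambda$. On the same range, the derivative of $-y^{-1}q^{-3/4}\exp(-\int_{y_+}^y\sqrt q)$ equals $y^{-1}q^{-1/4}\exp(-\int_{y_+}^y\sqrt q)$ times $1+O(s^{-3/2})$. This evaluates the integral of $U/y$.

At $y=m\lambda$, the factor $y^{-1}q^{-3/4}$ is a multiple of $s^{-3/4}\exp\{O((\lambda-E_+)^{1/2})\}$, and
$$\int_{y_+}^{m\lambda}\sqrt q=m\mathcal I(\lambda)+O\big((\lambda-E_+)^{1/2}\big).$$
This proves the formula in (a) for $\widetilde P$, with some $D_n>0$. Let $n\to\infty$ with $s$ fixed, and then let $s\to\infty$. By (4.18), Johnstone's theorem and the TW tail, $D_n\to(4\sqrt\pi)^{-1}$. For $s\ge C$ we have $P\le1/2$, so $P\le2\widetilde P\le Cs^{-3/2}$. By (4.18), the formula passes to $P$.

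For (b), note that the ordered singular values $\sqrt{\mu_j}$ have a log-concave joint density. By Prékopa's theorem, $\Phi(u)=-\log P(u^2)$ is convex on $u>0$. Define $\lambda_0$ by $P(\lambda_0)=3/4$, so that $\lambda_0=E_+ +O(n^{-2/3})$. Part (a), (4.16) and Johnstone's theorem give
$$
-\log P(\lambda)\asymp n\rho_n(\lambda)^3,\qquad \lambda_0\le\lambda\le E_+ +1. \tag{4.19}
$$
The slope $\Phi'(\sqrt\lambda)=2\sqrt\lambda\,\mathfrak h(\lambda)$ is at most that of the chord from $\sqrt\lambda$ to $(\max(\lambda,E_+)+\rho_n(\lambda)^2)^{1/2}$. If $P(\lambda)\le2/3$, it is at least that of the chord from $\sqrt{\lambda_0}$ to $\sqrt\lambda$. By (4.19), these slopes are at most $Cn\rho_n(\lambda)$ and at least $cn\rho_n(\lambda)$, respectively. ∎

*Proof of Theorem 2.3.* Let $c_0$ be the constant in the exponent of (2.1). Let $\lambda\le E_+ +c_1$, with $c_1$ small, and write $\rho=\rho_n(\lambda)$. By Lemma 4.9(b), the density of $\lambda_1(Q_n)$ at $u\in[1/2,E_+ +1/4]$ satisfies
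$$
\mathfrak h(u)P(u)\le Cn\big(\rho+|u-\lambda|^{1/2}\big)\,P(\lambda)\,e^{Cn\rho(\lambda-u)_+}.
$$
For small $c_1$ we have $C\rho\le c_0/2$. Integration against $e^{-c_0n|u-\lambda|}$ then gives at most $C(\rho+n^{-1/2})P(\lambda)$.

The range $u>E_+ +1/4$ contributes at most $e^{-cn}$. So does the range $u<1/2$, because $\lambda_1(Q_n)\ge(Q_n)_{11}$. By (4.19), $P(\lambda)\ge e^{-Cn\rho^3}$. After decreasing $c_1$, all terms $Ce^{-cn}$ are therefore at most $\rho P(\lambda)$. This proves (2.2).

Next let $P(\lambda)=\alpha\in[e^{-cn},1/2]$. For small $c$, (4.19) gives $\lambda\le E_+ +c_1/2$. Fix a constant $D$. For large $n$, on $[\lambda-D/n,\lambda+D/n]$ we have $P\le2/3$ and $\rho/2\le\rho_n\le2\rho$. Lemma 4.9(b) and (2.2) give
$$
\mathbb P(\lambda_1(S_n)>\lambda+D/n)\le\alpha e^{(C-cD)\rho},\qquad
\mathbb P(\lambda_1(S_n)>\lambda-D/n)\ge\alpha e^{(cD-C)\rho}.
$$
Taking $D>C/c$ proves the statement on quantiles. ∎

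*Proof of Corollary 2.4.* By (2.2), it suffices to treat $P(\lambda)$. For $s$ bounded above, use Johnstone's theorem, which holds uniformly because $F_1$ is continuous, together with (4.16). For large $s$, use Lemma 4.9(a) and the TW tail. This gives (a) and (b). Part (c) follows from (a) and (4.16). ∎

*Proof of Corollary 2.5.* Spearman's matrix is Model (F) with $T=I$ and $K=\sqrt3$.

For the sample correlation matrix, condition on the unordered sample in each row. By Lemma 4.1(a), outside an event of probability $Ce^{-cn}$, every sample variance is at least $t_i/4$. The standardized rows are then independent uniform permutations of populations of size $n$, with variance $1$ and values bounded by $4K$. So (2.2) holds conditionally, with uniform constants. The exceptional probability is absorbed as in the proof of Theorem 2.3, and the remaining statements follow from (2.2) as above. ∎

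## 5. Conclusion and discussion

For the largest eigenvalue of standardized bounded data, sampling with replacement, sampling without replacement and Gaussian sampling give asymptotically equal tail probabilities throughout the moderate deviation range. The three tails remain within constant factors of each other down to probabilities $e^{-cn}$. The TW approximation stops being accurate earlier, at probabilities $\exp(-n^{2/5})$, and $\Psi_n$ supplies the correction.

Several questions are not settled here.

* At a fixed distance from the edge we bound the ratio in (2.2) but do not find its limit. We expect the limit to depend on the sampling design through the variance of $\|\mathbf x_i\|^2$, and hence through the sampling fraction and the kurtosis.
* For general $T$, Theorem 2.2 reduces the analogue of (2.2) to an anti-concentration estimate for the Gaussian model. We have proved that estimate only for $T=I$.
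* Model (F) assumes bounded populations, which is stronger than the moment conditions under which Hu et al. (2023) obtain the limit law. Sub-Gaussian finite populations would need a substitute for Lemma 4.1(b).
* The later steps of PA call for the same theory for $\lambda_2,\lambda_3,\dots$.
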